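\documentclass[10pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\def\E{\mathsf{E}}
\def\F{{\mathbb F}}

\title{Low-energy decompositions, one element at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rudnev, Shkredov and Stevens proved that a finite set $A$ in a field splits into two parts, one with additive energy and one with multiplicative energy at most $|A|^{3-\delta}$, up to logarithmic factors. Here $\delta=1/4$ over $\mathbb C$, and $\delta=1/5$ over any field, provided $|A|\le p^{5/8}$ in characteristic $p$. We give a short proof from the same two incidence theorems, which also removes the logarithms. An incidence count finds one element that lies in few additive or few multiplicative quadruples, and the decomposition follows by induction.
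\end{abstract}

\maketitle

\section{Preface}

The purpose of this note is to simplify the proof of the main theorem of Rudnev, Shkredov and Stevens \cite{RSS} on the energy form of the sum-product problem.

The earlier proofs known to us follow the plan of Balog and Wooley \cite{BW}: find a structured block inside the set, remove it, repeat, and estimate the energy of the union of the blocks. Most of the work goes into making each block regular enough for an incidence theorem to apply, with a bound that survives taking the union.

We remove a single element instead. Its cost is the number of additive, or multiplicative, quadruples in which it lies, and these costs simply add. To find a cheap element we sum the product of the two costs over the whole set. That sum is already a weighted incidence count, so there is nothing to regularise. The proof needs no dyadic pigeonholing, no extraction of subsets and no inequality for the energy of a union of blocks.

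\section{Introduction and main results}

Let $\F$ be a field and $A\subset\F$ a finite set. The additive and multiplicative energies of $A$ are
\begin{align*}
\E^+(A)&=|\{(a,b,c,d)\in A^4:\ a+b=c+d\}|,\\
\E^\times(A)&=|\{(a,b,c,d)\in A^4:\ ab=cd\}|.
\end{align*}
The symbols $\ll$ and $O$ hide absolute constants, and $\lesssim$ also hides powers of $\log|A|$. The letter $p$ denotes the characteristic of $\F$ when it is positive.

Both energies can have order $|A|^3$, as they do for the union of an arithmetic and a geometric progression of equal lengths. Balog and Wooley \cite{BW} showed that the two kinds of structure can nevertheless be separated: every $A\subset\mathbb R$ has a partition $A=B\sqcup C$ with
\begin{equation}\label{bw}
\max[\E^+(B),\,\E^\times(C)]\lesssim|A|^{3-\delta},
\end{equation}
where $\delta=2/33$. Konyagin and Shkredov \cite{KS} obtained $\delta=1/5$. Rudnev, Shkredov and Stevens \cite{RSS} reached $\delta=1/4$ over $\mathbb C$ and $\delta=1/5$ over a general field. Their geometric input consists of the next two theorems, which are the only outside results used in our proof of Theorem~\ref{main}.

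\begin{theorem}[Szemer\'edi--Trotter \cite{SzT}, T\'oth \cite{To}]\label{ST}
Any $m$ points and $l$ lines in $\mathbb C^2$ have $O[(ml)^{2/3}+m+l]$ incidences.
\end{theorem}

\begin{theorem}[Rudnev \cite{R}; see also \cite{dZ}]\label{PP}
Take $N$ points and $N$ planes in $\F^3$, with at most $k$ of the points on any line. In positive characteristic assume $N\le p^2$. Then there are $O(N^{3/2}+kN)$ incidences.
\end{theorem}

We prove the main theorem of \cite{RSS}, together with the stronger partition statement from which it is deduced there, with $\ll$ in place of $\lesssim$.

\begin{theorem}\label{main}
Let $A\subset\F$ be finite. If $\F=\mathbb C$, put $\delta=1/4$. Otherwise put $\delta=1/5$, and assume $|A|\le p^{5/8}$ if the characteristic is positive. Then there is a partition $A=B\sqcup C$ with
\[
\max[\E^+(B),\,\E^\times(C)]\ll|A|^{3-\delta}.
\]
In particular, some $A'\subseteq A$ with $|A'|\ge|A|/2$ has $\min[\E^+(A'),\,\E^\times(A')]\ll|A|^{3-\delta}$.
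\end{theorem}

In \cite{RSS} a block is found by up to three successive dyadic pigeonholings, and the blocks are recombined by the triangle inequality for the fourth root of the energy. Mohammadi and Stevens \cite{MS} extend that scheme to quadratic polynomials. A regularisation lemma of Rudnev and Stevens \cite{RS} (see also \cite[Section 5]{X}) streamlines the selection of a large regular subset.

Shakan \cite{Sh} works with third moments, using two dyadic pigeonholings, a union lemma and an iteration. The most compact account of his decomposition that we know is Bloom's \cite{Bl}, and Lewko \cite{L} has carried it to positive characteristic. Over $\mathbb R$, higher energy arguments give \eqref{bw} with $\delta=7/26$ \cite{Sh} and $\delta=3/11$ \cite{X}. We do not recover these larger exponents.

Several ingredients below are borrowed. The lines $y=c(x-b)$ are those of Elekes \cite{E}. Applying an incidence theorem to popular sums or products, in order to compare the two energies, is the idea of \cite{KS,RSS}. Counting solutions of $c(s-b)=c'(s'-b')$ by Theorem~\ref{PP} comes from \cite{RRS,AMRS}. Summation over level sets is standard, and deleting a vertex of small degree is the usual greedy colouring argument of graph theory \cite{SW}. What appears to be new is the use of the mixed sum \eqref{T} to prove Proposition~\ref{key}, and the reduction of Theorem~\ref{main} to that proposition.

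\subsection{Further results}
Lewko \cite{L} has recently proved a Szemer\'edi--Trotter theorem over all fields; Miao and Xie \cite{MX} found a similar bound independently. Inserted into our argument for $\mathbb C$, it gives the following.

\begin{theorem}\label{charp}
Let $\F$ have characteristic $p>0$. Every finite $A\subset\F$ has a partition $A=B\sqcup C$ with
\[
\max[\E^+(B),\,\E^\times(C)]\ll|A|^{11/4}+|A|^{7/2}p^{-1/2}.
\]
Thus $\delta=1/4$ is admissible whenever $|A|\le p^{2/3}$.
\end{theorem}

Theorem~\ref{main} does not depend on the preprint \cite{L}. A reader who accepts that result may skip the point-plane paragraph of the next section.

\section{Proof of Theorem \ref{main}}

Let $A\subset\F^*$. Write $r^+(s)$ and $r^\times(t)$ for the numbers of pairs in $A^2$ with sum $s$ and with product $t$. Define the \emph{degrees} of $a\in A$ by
\[
d^+(a)=\sum_{b\in A}r^+(a+b),\qquad d^\times(a)=\sum_{c\in A}r^\times(ac).
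\]
They count the additive and the multiplicative quadruples in $A^4$ whose first entry is $a$. Hence they sum over $a\in A$ to $\E^+(A)$ and $\E^\times(A)$, respectively.

\begin{proposition}\label{key}
There is an absolute constant $K$ such that every nonempty $A\subset\F^*$ satisfying the hypotheses of Theorem~\ref{main} contains an element $a$ with
\[
\min[d^+(a),\,d^\times(a)]\le K|A|^{2-\delta}.
\]
\end{proposition}

\begin{proof}
Put $n=|A|$ and $E=\max[\E^+(A),\E^\times(A)]$. Let $D$ be the smallest of all the degrees, of either kind, and set
\begin{equation}\label{T}
T=\sum_{a\in A}d^+(a)\,d^\times(a)=\sum_{a,b,c\in A}r^+(a+b)\,r^\times(ac).
\end{equation}
We have $E\ge nD$. Bounding either factor in $d^+(a)d^\times(a)$ below by $D$ gives $T\ge DE$. So
\begin{equation}\label{D}
D\le\min(E/n,\;T/E).
\end{equation}
We may therefore assume $E\ge n^{3-\delta}$, and it suffices to prove $T/E\ll n^{2-\delta}$.

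For $1\le i\le n$ let $S_i=\{s:r^+(s)\ge i\}$ and $P_i=\{t:r^\times(t)\ge i\}$. Then $r^+=\sum_i1_{S_i}$ and $r^\times=\sum_i 1_{P_i}$. Since $\sum_s r^+(s)=n^2$ and $\sum_s r^+(s)^2\le E$,
\[
\sum_i|S_i|=n^2,\qquad |S_i|\le\min(n^2/i,\;E/i^2).
\]
Split the range of $i$ at $\lambda=E/n^2\ge1$. For $\alpha=2/3$ or $\alpha=3/4$ this gives
\begin{equation}\label{level}
\sum_i|S_i|^\alpha\le n^{2\alpha}\sum_{i\le\lambda}i^{-\alpha}+E^\alpha\sum_{i>\lambda}i^{-2\alpha}\ll n^{4\alpha-2}E^{1-\alpha}.
\end{equation}
The same statements hold for the sets $P_i$.

\emph{The complex field.} By \eqref{T}, $T$ is the sum over $i,j$ of the number of triples $(a,b,c)\in A^3$ with $(a+b,ac)\in S_i\times P_j$. The point $(a+b,ac)$ lies on the line $y=c(x-b)$. These $n^2$ lines are distinct because $c\ne0$, and the point and the line together determine the triple. Theorem~\ref{ST} and \eqref{level} give
\begin{equation}\label{lines}
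T\ll\sum_{i,j=1}^n\Big(n^{4/3}|S_i|^{2/3}|P_j|^{2/3}+|S_i||P_j|+n^2\Big)\ll n^{8/3}E^{2/3}+n^4.
\end{equation}
As $E\ge n^{11/4}$, we get $T/E\ll n^{7/4}$.

\emph{A general field.} Write $T=\sum_iT_i$, where $T_i$ is the sum of $r^\times(ac)$ over the triples $(a,b,c)\in A^3$ with $a+b\in S_i$. For $i\le n^{4/5}$ we use the trivial bound $T_i\le nE$. Let $i>n^{4/5}$, with $S_i$ nonempty. Substituting $s=a+b$ and applying Cauchy--Schwarz,
\[
T_i\le\sum_{s\in S_i}\sum_{b,c\in A}r^\times\big(c(s-b)\big)\le(EQ_i)^{1/2},
\]
where $Q_i$ counts the solutions of $c(s-b)=c'(s'-b')$ with $s,s'\in S_i$ and $b,c,b',c'\in A$. This equation says that
\[
\text{the point }(s,\,c',\,b'c')\text{ lies on the plane }cx-s'y+z=bc.
\]
Since $0\notin A$, there are $N=n^2|S_i|$ distinct points and $N$ distinct planes. In positive characteristic, $N\le n^4/i<n^{16/5}\le p^2$. A line on which $x$ varies contains at most $|S_i|$ of the points. Any other line contains at most $n$, since its points are then distinguished by $c'$ or by $b'$. Both numbers are at most $N^{1/2}$, because $1\le|S_i|\le n^2$. So Theorem~\ref{PP} gives $Q_i\ll N^{3/2}$, and by \eqref{level},
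\[
T\ll n^{9/5}E+n^{3/2}E^{1/2}\sum_i|S_i|^{3/4}\ll n^{9/5}E+n^{5/2}E^{3/4}.
\]
As $E\ge n^{14/5}$, we get $T/E\ll n^{9/5}$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{main}]
First let $0\notin A$. We show by induction on $n=|A|$ that there is a partition $A=B\sqcup C$ with
\[
\E^+(B)\le4K|B|\,n^{2-\delta},\qquad\E^\times(C)\le4K|C|\,n^{2-\delta}.
\]
This is trivial for $n=0$. Otherwise take $a$ from Proposition~\ref{key} and partition $A\setminus\{a\}$, which still satisfies the hypotheses, by induction. If $d^+(a)\le Kn^{2-\delta}$, add $a$ to $B$. Each new additive quadruple has $a$ in one of its four positions, so by symmetry $\E^+(B)$ increases by at most $4d^+(a)\le4Kn^{2-\delta}$. Otherwise $d^\times(a)\le Kn^{2-\delta}$, and we add $a$ to $C$ in the same way.

If $0\in A$, partition $A\setminus\{0\}$ and add $0$ to $B$, which increases $\E^+(B)$ by at most $4|A|^2$. Finally, let $A'$ be the larger of $B$ and $C$.
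\end{proof}

\section{Proof of Theorem \ref{charp}}

By \cite[Theorem 1]{L}, any $m$ points and $l$ lines in $\F^2$ have at most
\[
3(ml)^{2/3}+m+l+2ml/p
\]
incidences. Let $A\subset\F^*$ be nonempty, and keep the notation above. Using this bound in \eqref{lines} adds $\sum_{i,j}2n^2|S_i||P_j|/p=2n^6/p$, so
\[
T\ll n^{8/3}E^{2/3}+n^4+n^6/p.
\]
Put $\Delta(n)=n^{7/4}+n^{5/2}p^{-1/2}$. If $E\ge n\Delta(n)$, the last display gives $T/E\ll\Delta(n)$. Otherwise $E/n<\Delta(n)$. In both cases $D\ll\Delta(n)$, by \eqref{D}. Since $\Delta$ is increasing, the induction and the treatment of $0$ apply with $\Delta(n)$ in place of $n^{2-\delta}$. Both energies are therefore $O(n\Delta(n))$, as required. \qed

\end{document}
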